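\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Affine surface measure on convex hypersurfaces]{$L^p-L^q$ estimates for affine surface measure on arbitrary convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to its boundary, the type set of convolution with the affine surface measure of an arbitrary convex body in $\R^n$, for every $n\ge2$. Unless the measure vanishes, it is the same triangle as for the sphere, and the bounds are uniform over bodies of a given volume. No smoothness, multiplicity hypothesis or average over rotations is required. The estimates follow from an entropy inequality for random vectors whose sum lies near a convex graph.
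\end{abstract}

\maketitle

\section{Introduction}

Brandolini, Greenleaf and Travaglini [BGT], extending the planar result of Ricci and Travaglini [RT] by means of the average Fourier decay estimate of [BHI], proved the following.

\begin{theorem}[{[BGT]}]
Let $\sigma$ be surface measure on the boundary of a convex body $\Omega\subset\R^n$, and let $\sigma_\theta$ be its image under $\theta\in SO(n)$. Then
\begin{equation}
\|f*\sigma_\theta\|_{L^{n+1}(\R^n\times SO(n))}\le C_\Omega\|f\|_{L^{(n+1)/n}(\R^n)}.
\end{equation}
\end{theorem}

The exponents are those found by Littman [L] and Strichartz [Str] for a single smooth hypersurface of nonvanishing curvature. One would like to know what is true for a single convex hypersurface, where flat pieces can no longer be averaged away and must be given less weight. The natural weight, following Drury [D] and Oberlin [O], is the one that defines affine surface measure,
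\[
d\mu_\Omega=\kappa^{\frac1{n+1}}\,d\sigma .
\]
Here $\kappa$ is the Gaussian curvature of $\partial\Omega$, which exists almost everywhere by Alexandrov's theorem. The expected estimate is
\begin{equation}\label{conj}
\|f*\mu_\Omega\|_{n+1}\le C_n\|f\|_{(n+1)/n}.
\end{equation}
Oberlin [O] showed that no essentially larger smooth weight is possible, and proved a restricted form of \eqref{conj} under a bounded multiplicity hypothesis. Gressman [G] obtained the strong type estimate, also with variable coefficients. His constant depends on the largest number of points at which $n$ translates of the surface meet transversally. Convexity controls this number when $n=2$, and B\'ezout's theorem controls it for algebraic surfaces, but for convex hypersurfaces in higher dimensions it is unbounded.

Our main result removes the hypothesis in all dimensions, at the expense of the endpoint. Let $\mathcal T$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and $(\frac n{n+1},\frac1{n+1})$.

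\begin{theorem}\label{main}
Let $n\ge2$ and let $(\frac1p,\frac1q)$ lie in the interior of $\mathcal T$. Then, for every convex body $\Omega\subset\R^n$,
\begin{equation}
\|f*\mu_\Omega\|_q\le C_{n,p,q}\,|\Omega|^{\frac{n-1}{n+1}-\frac1p+\frac1q}\,\|f\|_p .
\end{equation}
If $\mu_\Omega\ne0$, no $L^p-L^q$ estimate holds outside $\mathcal T$.
\end{theorem}

Thus every interior estimate that would follow from \eqref{conj} is true. We do not prove \eqref{conj} itself, nor the estimates on the two edges of $\mathcal T$ which meet at that vertex.

If $\kappa$ is bounded below, Thm.~\ref{main} applies to $\sigma$. More generally, we have

\begin{theorem}\label{surf}
Let $\Omega\subset\R^n$ be a convex body with $\kappa^{-\alpha}\in L^1(\sigma)$ for some $\alpha>0$. Then convolution with $\sigma$ maps $L^p$ to $L^{p'}$ whenever
\begin{equation}\label{range}
0\le\frac1p-\frac1{p'}<\frac{(n-1)\alpha}{(n+1)\alpha+1}.
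\end{equation}
\end{theorem}

For the model surfaces $x_n=|x'|^\beta$ one may take any $\alpha<1/(\beta-2)$, and \eqref{range} gives the range of [BGT, Thm.~6(ii)]. The Knapp examples for these surfaces show that the right side of \eqref{range} cannot be increased.

Both theorems rest on an inequality for Shannon entropy. We write $H$ for entropy, $h$ for differential entropy and $I$ for mutual information; logarithms are to base $2$. Put $d=n-1$ and let $B$ be the closed unit ball of $\R^d$.

\begin{theorem}\label{ent}
Let $u:\R^d\to\R$ be convex and let $N\ge2$. Let $X,Y$ be random points of $\Z^n\cap[-N,N]^n$, and let $v$ be a random point of $B$ with bounded density. Suppose that $|X+Y-z(v)|\le 4n$, where $z(v)$ is a Borel choice of a point at which the graph of $u$ has a supporting hyperplane of slope $v$. Then, for every $\eps>0$,
\begin{equation}\label{entineq}
h(v)+H(X\mid v)\le n\,I(X;Y)+\eps\log N+C_{n,\eps}.
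\end{equation}
\end{theorem}

If the normals seen from $X$ and those seen from $Y$ together span $\R^n$, \eqref{entineq} follows by intersecting $n$ transversal translates of the surface or of its reflection. This is an entropy form of the multilinear argument in [O] and [G]. If they do not span, we use projective duality and the polynomial partition of Guth and Katz [GK] to localize the normals, and then rescale. Such a division into cases goes back to Bourgain and Guth [BG].

Each localization has a cost, and the main work is to recover it. We do so by showing that, at most scales, the law of $X$ is locally almost a product in coordinates adapted to each of its normals. This forces it to be either vertically uniform or horizontally concentrated. That argument is in the spirit of the local entropy averages of Hochman and Shmerkin [HS] and of Hochman's inverse theorem [H], although we use neither result. The passage between entropy and $L^p$ inequalities is the duality of [CC].

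The transversal case is treated in \S2 and the localization in \S3. In \S4 we iterate and prove Thm.~\ref{ent}, assuming the concentration estimate, which is established in \S5. Thms.~\ref{main} and \ref{surf} are proved in \S6. Constants denoted by $C$, or implied by $\lesssim$ and $O(\cdot)$, depend only on $n$ unless otherwise indicated.

\section{Transversal normals}

We write points of $\R^n$ as $(x,s)\in\R^d\times\R$, and call $x$ horizontal and $s$ vertical. The normal of slope $v$ is $\nu(v)=(-v,1)$. In the proof of Thm.~\ref{ent}, convexity is used only through the following fact: if $z(v')-z(v)=(x,s)$, then
\begin{equation}\label{chord}
v\cdot x\le s\le v'\cdot x .
\end{equation}

Let $(X,Y,v)$ be a random triple in which $X$ and $Y$ take finitely many values and $v\in B$. Given $0\le k\le n$, draw $(Y_i,v_i)$, $i\le k$, from the conditional law of $(Y,v)$ given $X$. Draw $(X_i,v_i)$, $k<i\le n$, from the conditional law of $(X,v)$ given $Y$. All draws are conditionally independent given $(X,Y,v)$. We call the triple \emph{$(\eps,K)$-transversal} if, for some $k$,
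\begin{equation}\label{trans}
|\det(\nu(v_1),\dots,\nu(v_n))|\ge 1/K
\end{equation}
with probability at least $1-\eps$.

\begin{lemma}\label{broad}
Suppose that $X,Y\in\Z^n$, that $X$ takes at most $N_0$ values, and that $X+Y=z(v)+O(1)$. If $(X,Y,v)$ is $(\eps,K)$-transversal, then
\[
H(X\mid v)\le nI(X;Y)+\eps\log N_0+C_K .
\]
\end{lemma}

\begin{proof}
Let $\Xi=(Y_1,\dots,Y_k,X_{k+1},\dots,X_n)$. By conditional independence,
\[
I(X;\Xi\mid v)\le I(X,Y,v;\Xi)\le nI(X;Y).
\]
It remains to bound $H(X\mid v,\Xi)$. At a cost $C_K$ we may reveal whether \eqref{trans} holds, and each $v_i$ to within $c/K$, where $c$ is a small dimensional constant. The failure of \eqref{trans} contributes at most $\eps\log N_0$.

Consider two outcomes which satisfy \eqref{trans} and have the same $v$, $\Xi$ and revealed data. If their values of $X$ differ by $e$, then their values of $Y$ differ by $-e+O(1)$, and so their values of $z(v_i)$ differ by $\pm e+O(1)$. By \eqref{chord},
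\[
|\nu(v_i)\cdot e|\lesssim c|e|/K+1,\qquad i=1,\dots,n.
\]
For small $c$, \eqref{trans} gives $|e|\lesssim K$. Hence $X$ has at most $C_K$ possible values.
\end{proof}

\section{Localization of the normals}

A \emph{$K$-cut} of a triple $(X,Y,v)$ is a function $W$ of the triple, taking at most $K$ values, together with ellipsoids $c_W+A_WB$ containing $v$. Each $A_W$ is required to be symmetric, with eigenvalues in $[1/K,1/2]$. Covering $B$ by $O(1)$ balls of radius $1/2$ gives the \emph{trivial cut}. Let $\Sigma_X=\Cov(v\mid X)$ and $\Sigma_Y=\Cov(v\mid Y)$, and associate to a cut the nonnegative random variables
\begin{equation}\label{gamma}
\begin{aligned}
\ell&=-\log\det A_W,\\
\gamma&=\min\Bigl\{\frac dn\,\ell,\ \frac12\log\det\bigl(\mathrm{Id}+A_W^{-1}(\Sigma_X+\Sigma_Y)A_W^{-1}\bigr)\Bigr\}.
\end{aligned}
\end{equation}
The first measures how much the cut localizes $v$. The second is the amount that will be recovered in \S5.

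\begin{proposition}\label{cut}
For every $\eps>0$ there is a $K$ such that every triple has one of the following properties.

\emph{(a)} There is an event $E$, determined by the triple, such that $\PP(E)\ge1/K$ and the triple conditioned on $E$ is $(\eps,K)$-transversal.

\emph{(b)} There is a $K$-cut with
\begin{equation}\label{cutineq}
H(W)+nI(X;Y\mid W)-nI(X;Y)\le\E[\gamma+\eps\ell]-1/\eps .
\end{equation}
\end{proposition}

\begin{proof}
We have
\[
I(X;Y)-I(X;Y\mid W)=I(X;W)+I(Y;W)-I(X,Y;W).
\]
Since $I(X,Y;W)\le H(W)$, the left side of \eqref{cutineq} is at most
\begin{equation}\label{cost}
nH(W\mid X)+nH(W\mid Y)-dH(W).
\end{equation}

Suppose that for each integer $K$ some triple $(X_K,Y_K,v_K)$ has neither property. Form the ultraproduct of the laws of these triples, with its Loeb measure [Lo]. Let $v$ be the ultralimit of $v_K$, put $\nu=\nu(v)$, and let $\mathcal X$ and $\mathcal Y$ be the $\sigma$-algebras generated by ultraproducts of events determined by $X_K$ and by $Y_K$, respectively. We use two standard facts. Every finite-valued random variable is almost surely an ultralimit of such variables. Also, for uniformly bounded $\phi_K$, the ultralimit of $\E[\phi_K\mid X_K]$ is $\E[\lim\phi_K\mid\mathcal X]$, and likewise for $\mathcal Y$.

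It follows that the quantities in \eqref{gamma} and \eqref{cost}, and the joint law of the samples $v_i$, pass to the limit. So it suffices to find in the limit space one of the following: an event of positive probability, conditioned on which the determinant in \eqref{trans} is almost surely nonzero; or a cut for which \eqref{cost} is strictly less than the right side of \eqref{cutineq}, with $v$ interior to its ellipsoid. In the second case $v_K$ leaves the corresponding ellipsoid with probability tending to $0$, and there we use the trivial cut.

Consider an event $E$ of positive probability and random subspaces $V_1,V_2\subset\R^n$ of constant dimensions, measurable for $\mathcal X$ and $\mathcal Y$ respectively, such that $\nu\in V_1\cap V_2$ on $E$. Choose them with $\dim V_1+\dim V_2$ minimal. Minimality persists when $E$ is replaced by a subset of positive probability. Under $\PP(\cdot\mid E)$, the conditional law of $\nu$ given $\mathcal X$ almost surely gives no mass to any proper subspace of $V_1$. Otherwise a measurable selection of such a subspace would contradict minimality. The same holds for $\mathcal Y$ and $V_2$. Shrinking $E$, we may assume that $V=V_1+V_2$ has constant dimension on $E$.

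If $V=\R^n$, take $k=\dim V_1$ and sample from the law conditioned on $E$. The first $k$ normals almost surely span $V_1$. Each later normal lies outside the span of the preceding ones, since that span contains $V_1$ and is proper, and so does not contain $V_2$. This gives the first alternative.

Assume now that $V\neq\R^n$. For the rest of the proof, constants may depend on the limit object, but not on the large parameter $D$ below. Shrinking $E$, we can find an affine subspace $\Pi\not\ni0$ which, throughout $E$, meets $V^\perp$ in exactly one point $\zeta$. Let $Z\subset\Pi$ be a semialgebraic set of least dimension $a$ such that $\PP(E\cap\{\zeta\in Z\})>0$. Note that $a\le d$.

After stratifying $Z$ and shrinking $E$ again, we may assume the following. The set $Z$ is the graph of a $C^2$ semialgebraic map on an open subset of $\R^a$. On $E$, the point $\zeta$ lies in $Z$ over a closed ball, and the numbers
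\[
a_i=\dim(T_\zeta Z\cap V_i^\perp),\qquad i=1,2,
\]
are constant. Since $Z\subset\Pi$, we have $T_\zeta Z\cap V_1^\perp\cap V_2^\perp=0$, and hence $a_1+a_2\le a$. Put
\[
J(\zeta)=\begin{cases}T_\zeta Z\oplus\R\zeta,&a_1+a_2=a,\\ \R\zeta,&a_1+a_2<a.\end{cases}
\]
In the first case $T_\zeta Z\subset V_1^\perp+V_2^\perp$. In both cases, therefore,
\begin{equation}\label{dual}
\nu\perp J(\zeta)\quad\text{on }E.
\end{equation}

Identify $Z$ with its projection to $\R^a$. By the choice of $a$, the law of $\zeta$ given $E$ vanishes on algebraic hypersurfaces. Repeated use of the polynomial ham sandwich theorem, as in [GK], gives a polynomial of degree $O(D)$ such that each component of the complement of its zero set has mass at most $D^{-a}$. Multiplying it by $O(D)$ linear factors, we may assume that the components meeting our ball have diameter $O(1/D)$. We call them cells; if $a=0$ there is a single cell. A fixed semialgebraic set of dimension $b$ meets $O(D^b)$ cells [BB].

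For each cell fix one outcome $(\zeta_0,v_0)$ in $E$ with $\zeta_0$ in that cell. By \eqref{dual}, horizontal projection $e\mapsto\bar e$ is injective on $J(\zeta_0)$, with bounded inverse. Since $J$ is Lipschitz, \eqref{dual} also shows that all outcomes in the cell satisfy
\[
|(v-v_0)\cdot\bar e|\lesssim|\bar e|/D,\qquad e\in J(\zeta_0).
\]
These values of $v$ are covered by the interiors of $O(1)$ ellipsoids whose semiaxes are $1/D$ along the projection of $J(\zeta_0)$ and $1/2$ in the orthogonal directions. On $E$, let $W$ record the cell and one such ellipsoid. Off $E$, use the trivial cut.

Write $\Theta=\PP(E)\log D$. Then
\[
H(W)\ge a\Theta,\qquad \E\ell\ge\Theta .
\]
On $E$ the point $\zeta$ belongs to
\[
\{\zeta'\in Z\cap V_1^\perp:\dim(T_{\zeta'}Z\cap V_1^\perp)=a_1\}.
\]
This semialgebraic set is determined by $\mathcal X$. It has dimension at most $a_1$, because the tangent spaces of its strata lie in $T_{\zeta'}Z\cap V_1^\perp$. Since there are $O(D^a)$ cells in all, dominated convergence gives $H(W\mid\mathcal X)\le(a_1+o(1))\Theta$ as $D\to\infty$. Similarly $H(W\mid\mathcal Y)\le(a_2+o(1))\Theta$. Hence \eqref{cost} is at most
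\begin{equation}\label{cost2}
\bigl(n(a_1+a_2)-da+o(1)\bigr)\Theta .
\end{equation}
If $a_1+a_2<a$, this is at most $(a-n+o(1))\Theta$, and we are done for large $D$.

If $a_1+a_2=a$, then \eqref{cost2} is $(a+o(1))\Theta$. We claim that, almost surely on $E$, the form $\Sigma_X+\Sigma_Y$ is positive definite on the projection of $T_\zeta Z$. Let $e\in T_\zeta Z$ with $\Sigma_X\bar e=\Sigma_Y\bar e=0$. The function $w\mapsto\nu(w)\cdot e$ is constant on the support of the conditional law of $v$ given $\mathcal X$. That support contains $v$, so the constant is $0$ by \eqref{dual}. The normals over that support span a space containing $V_1$, so $e\perp V_1$. Likewise $e\perp V_2$, and therefore $e=0$.

Since $\zeta_0\to\zeta$ as $D\to\infty$, the claim shows that at almost every point of $E$ the matrix $A_W^{-1}(\Sigma_X+\Sigma_Y)A_W^{-1}$ has $a$ eigenvalues bounded below by a positive multiple of $D^2$. Also $\frac dn\ell\ge\frac dn(a+1)\log D\ge a\log D$ on $E$. By Fatou's lemma, $\E\gamma\ge(a-o(1))\Theta$. The term $\eps\E\ell\ge\eps\Theta$ now gives the required strict inequality for large $D$.
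\end{proof}

\section{The entropy inequality}

Let $X,Y,v$ be as in Thm.~\ref{ent}. We may assume that $N=2^T$ with $T$ large, that $\eps$ is small, and that $1/\eps$ and the constant $K$ of Prop.~\ref{cut} are large powers of two.

To an ellipsoid $\Gamma=c+AB$ we attach the coordinates
\[
(x,s)^\Gamma=(A^tx,\ s-c\cdot x),\qquad v^\Gamma=A^{-1}(v-c).
\]
In them the surface is again a convex graph, and slope $v$ becomes slope $v^\Gamma$.

We construct finite $\sigma$-algebras $\F_0\subset\dots\subset\F_T$, together with $\F_j$-measurable ellipsoids $\Gamma_j\ni v$ and integers $t_j$. We start with $\F_0$ trivial, $\Gamma_0=B$ and $t_0=0$. The coordinates of $\Gamma_j$ will be called \emph{$j$-coordinates}. We write $X_{j,t}$ for the dyadic cube of side $2^t$ containing $X$ in these coordinates, and similarly $Y_{j,t}$.

Step $j$ is carried out on each atom of $\F_j$, with the conditional probability. Let
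\[
i_t=\log\frac{\PP(X_{j,t},Y_{j,t})}{\PP(X_{j,t})\,\PP(Y_{j,t})},
\]
the probabilities being those of the values which actually occur. Let $t_{j+1}$ be the smallest integer $t\ge t_j$ at which $i_t+(1-\eps)t$ attains its minimum over $t\ge t_j$. Then
\begin{equation}\label{record}
i_{t_{j+1}}-i_{t_{j+1}+r}\le(1-\eps)r\qquad(r\ge0).
\end{equation}
Next condition on $t_{j+1}$ and apply Prop.~\ref{cut} to $(X_{j,t_{j+1}},Y_{j,t_{j+1}},v^{\Gamma_j})$. If (b) holds, let $W_j$ be the cut it provides. Otherwise let $W_j$ be the trivial cut, refined by the event $E$ of (a). Let $\Gamma_{j+1}$ be the resulting ellipsoid, with the composed coordinates, and let $\ell_j,\gamma_j$ be the quantities \eqref{gamma}. Finally, $\F_{j+1}$ is generated by $\F_j$ and $U_j=(t_{j+1},W_j)$.

For $j\le k$, the change from $j$-coordinates to $k$-coordinates is
\begin{equation}\label{change}
(x,s)\mapsto(A^tx,s-c\cdot x),\qquad |c|\le2,\quad\|A\|\le2^{j-k},\quad\|A^{-1}\|\le K^{k-j}.
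\end{equation}
In particular $i_t$ is independent of $t$ for $t\ge T+C$, so $t_T\le T+C$. Counting the possible sequences $(U_j)$, we get $H(\F_T)\le C_\eps T$.

Let $S$ be the first step at which alternative (a) is used and the event $E$ occurs, with $S=T$ if there is none. Put
\[
t_*=t_{\min(S+1,T)},\qquad X^*=X_{S,t_*},\qquad Y^*=Y_{S,t_*},
\]
and let $\F_*$ be generated by $S$, $U_0,\dots,U_{S-1}$ and $t_*$.

\begin{lemma}\label{ledger}
For large $T$,
\begin{multline*}
H(\F_*)+H(X^*\mid v,\F_*)\le nI(X;Y)\\
+\E\Bigl[\sum_{j<S}(\gamma_j+\eps\ell_j)-nt_*-\frac S{2\eps}\Bigr]+C\eps T .
\end{multline*}
\end{lemma}

\begin{proof}
On an atom of $\F_j$, put $I_j=I(X_{j,t_j};Y_{j,t_j})$ and $b=t_{j+1}-t_j$. Conditioning on a value of $b$ multiplies joint probabilities by at most the reciprocal of its probability. Applying Gibbs' inequality to the two marginals, and then the definition of $t_{j+1}$, we obtain
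\[
I(X_{j,t_{j+1}};Y_{j,t_{j+1}}\mid b)\le\E\, i_{t_{j+1}}+H(b)\le I_j-(1-\eps)\E b+H(b).
\]
Comparison with a geometric distribution gives $(n+1)H(b)\le n\eps\E b+C\log(1/\eps)$. By \eqref{change}, a cube in $j$-coordinates meets $O(1)$ cubes of the same side in $(j+1)$-coordinates. Passing to the latter therefore increases mutual information by at most $O(1)$. Where (b) is used, \eqref{cutineq} thus gives
\[
H(U_j)+n\E I_{j+1}-nI_j\le\E[\gamma_j+\eps\ell_j-n(1-2\eps)b]-\frac1{2\eps}.
\]
Where (a) is used, the left side of \eqref{cutineq} is $O(1)$, so the same inequality holds with an added error $C_\eps$. This includes step $S$, at which we reveal only $b$ and $E$ and do not change coordinates. Each use of (a) stops the process with probability at least $1/K$, so the expected number of uses up to time $S$ is at most $K$. Summing, and using $t_*\le T+C$, we obtain the asserted bound with $nI(X^*;Y^*\mid\F_*)$ in place of $H(X^*\mid v,\F_*)$.

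On an atom of $\F_*$ with $S<T$, apply Lemma~\ref{broad} in $S$-coordinates divided by $2^{t_*}$. It gives
\[
H(X^*\mid v)\le nI(X^*;Y^*)+C\eps T+C_\eps .
\]
On an atom with $S=T$, the horizontal $T$-coordinates of $X$, $Y$ and $z(v)$ are $O(1)$, by \eqref{change}. By \eqref{chord}, $z(v)$ then varies in a set of diameter $O(1)$. So $H(X^*\mid Y^*)=O(1)$, and the same bound holds.
\end{proof}

A volume count shows that about $nt_*+\sum_{j<S}\ell_j$ bits suffice to recover $X$ from $X^*$. The next result, proved in \S5, says that once $v$ is known the numbers $\gamma_j$ can be subtracted.

\begin{proposition}\label{gain}
For large $T$,
\[
H(X\mid X^*,v,\F_*)\le\E\Bigl[nt_*+\sum_{j<S}(\ell_j-\gamma_j)+CS\Bigr]+C\eps T .
\]
\end{proposition}

\begin{proof}[Proof of Thm.~\ref{ent}]
Put $\Phi=h(v)+H(X\mid v)-nI(X;Y)$ and $\mathcal L=\E\sum_{j<S}\ell_j$. Since $v\in\Gamma_S$, we have $h(v\mid\F_*)\le C-\mathcal L$. By the chain rule,
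\[
h(v)+H(X\mid v)\le C-\mathcal L+H(\F_*)+H(X^*\mid v,\F_*)+H(X\mid X^*,v,\F_*).
\]
Bound the last term trivially by $CT$, and use Lemma~\ref{ledger} together with $\gamma_j\le\frac dn\ell_j$. This gives $\Phi\le CT-(\frac1n-\eps)\mathcal L$. So either $\Phi\le0$ or $\mathcal L\lesssim T$.

Now use Prop.~\ref{gain} for the last term instead. For small $\eps$ the term $-S/2\eps$ absorbs $CS$, and we get $\Phi\le\eps\mathcal L+C\eps T$. In either case $\Phi\le C\eps T$ for $T\ge T_\eps$. For smaller $T$ we have $\Phi\le C_\eps$.
\end{proof}

\section{Horizontal concentration}

We now prove Prop.~\ref{gain}. With $\eps$ and $K$ fixed, we will choose, in this order, a large power of two $\Lambda$, a small $\delta>0$ and a large integer $m$. The notation $o(\cdot)$ refers to $T\to\infty$ and is uniform in $u,X,Y,v$. Every construction made for $X$ is also made for $Y$.

A union of grid cubes of side $2^\tau$ will be called \emph{$\eta$-sparse at scale $\tau$} if every vertical segment of length $2^{\tau+\Lambda}$ meets at most $\eta2^\Lambda$ of its cubes. Let $\|\cdot\|$ be the bounded Lipschitz norm on measures. For a probability measure $\lambda$ on $\R^n$ and $w\in\R^d$, let $\D(\lambda,w)$ be the distance in this norm between the law of $(x,s-w\cdot x)$ under $\lambda$ and the product of the laws of $x$ and $s-w\cdot x$. It is unchanged by translation of $\lambda$. For measures lying over a common horizontal cube of side $K$, and bounded slopes,
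\begin{equation}\label{stab}
|\D(\lambda,w)-\D(\lambda',w')|\lesssim\|\lambda-\lambda'\|+K|w-w'| .
\end{equation}

The first lemma explains how product structure produces concentration.

\begin{lemma}\label{two}
Let $\lambda$ lie over a horizontal cube of side $K$, let $\cS$ be $\eta$-sparse at scale $0$, and put $G=\{w\in B:\D(\lambda,w)\le\delta\}$. There are a point $\bar x$ and a symmetric matrix $0\le M\lesssim\mathrm{Id}$ such that $(w-w')(w-w')^t\lesssim M$ for all $w,w'\in G$, and
\[
\lambda\{(x,s)\in\cS:\langle M(x-\bar x),x-\bar x\rangle>4d\}\lesssim K\eta+C_\Lambda\delta .
\]
\end{lemma}

\begin{proof}
If $G$ is empty, take $M=0$. Otherwise let $\rho$ be the law of $(x,s,x')$, where $(x,s)$ has law $\lambda$ and $x'$ is an independent copy of $x$. For $w\in G$, the map
\[
(x,s,x')\mapsto(x',\,s+w\cdot(x'-x),\,x)
\]
exchanges $x$ and $x'$ and fixes the variable $s-w\cdot x$. It therefore moves $\rho$ by $O(\delta)$. Composing the maps for $w,w'\in G$ gives
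\[
R(x,s,x')=(x,s+t,x'),\qquad t=(w-w')\cdot(x'-x).
\]
Hence $\|R^k_*\rho-\rho\|\le C_\Lambda\delta$ for $0\le k<2^\Lambda$.

Take a function $0\le\phi\le1$, with Lipschitz constant $O(1)$, which equals $1$ where $(x,s)\in\cS$ and $|t|\ge2$, and vanishes unless $\operatorname{dist}((x,s),\cS)\le1$ and $|t|\ge1$. If $1\le|t|\lesssim K$, only $O(K\eta2^\Lambda)$ of the points $(x,s+kt)$, $0\le k<2^\Lambda$, lie within distance $1$ of $\cS$. Averaging $\phi\circ R^k$ over $k$, we find that
\begin{equation}\label{pair}
\rho\{(x,s)\in\cS,\ |(w-w')\cdot(x-x')|\ge2\}\lesssim K\eta+C_\Lambda\delta .
\end{equation}

Choose $w_1,\dots,w_r\in G-G$ forming a basis of maximal volume for the span of $G-G$. Every element of $G-G$ has coefficients in $[-1,1]$ in this basis. Put $M=\sum w_iw_i^t$. Apply \eqref{pair} to each $w_i$, and use Fubini's theorem to fix a value $\bar x$ of $x'$.
\end{proof}

To compare grids in different coordinates we use a random translation. Let $\theta$ be uniform on $[0,2^{3T})^n$ and independent of $(X,Y,v)$. Let $X[j,t]$ be the cube of side $2^t$ containing $X$ in the dyadic grid of the $j$-coordinates, translated by $\theta$. From now on all entropies and conditional laws are conditioned on $\theta$.

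Suppose that $\mathcal P$ is a partition into sets of diameter at most $2^{t-r}$ in $j$-coordinates, with $r\ge1$. The member $\mathcal P(X)$ containing $X$ meets at most $2^n$ cubes of side $2^t$. It meets only one unless $X$ is within $2^{t-r}$ of the grid. Thus
\begin{equation}\label{nest}
\PP\bigl(\mathcal P(X)\not\subset X[j,t]\bigr)\lesssim2^{-r},\qquad H\bigl(X[j,t]\mid\mathcal P(X)\bigr)\lesssim2^{-r}.
\end{equation}
This holds on every atom of $\F_k$ with $k\ge j$.

We group the steps into \emph{blocks} $[k_0,k_1)$, where $k_0$ is a multiple of $L$ and $k_1=k_0+L<T$. Here $L\in[T^{1/3},T^{1/2}]$ is a power of $4$, to be chosen. Put
\[
L'=(1+\eps^{-1}d\log K)L,\qquad P=\Bigl\lfloor\frac{\eps L}{32\log K}\Bigr\rfloor .
\]
Within a block, $\tau$ always ranges over the integers in $[t_{k_0},t_{k_0}+L']$. We choose $L$ so that the construction reveals almost nothing about the digits of $X$ at these scales.

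\begin{lemma}\label{reg}
There is an $L$ such that all but $o(T/L)$ blocks are \emph{good}, in the following sense. For $k_0\le j<j'\le\min(j+P,k_1)$, let $e_\tau$ be the total variation distance between the conditional laws of $X[j,\tau]$ given $(X[j,\tau+\Lambda],\F_j)$ and given $(X[j,\tau+\Lambda],\F_{j'})$. Then
\[
\E\sum_{\tau\ge t_{j'}+\eps L/8}e_\tau=o(L),
\]
and the same holds for $Y$.
\end{lemma}

\begin{proof}
The function
\[
\psi_k(r)=I(X[k,t_k+r];U_k\mid\F_k)+I(Y[k,t_k+r];U_k\mid\F_k)
\]
is nonnegative and nonincreasing in $r$, and $\sum_k\psi_k(r)\le2H(\F_T)\le C_\eps T$. There are at least $c_\eps\log T$ allowed values of $L$ for which the intervals $[\eps L/32,2L']$ are disjoint. So for one of them the numbers
\[
\Delta_k=\psi_k(\eps L/32)-\psi_k(2L')
\]
have sum at most $C_\eps T/\log T$. In all but $o(T/L)$ blocks their sum is at most $L/\sqrt{\log T}$. Fix such a block.

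Let $j\le k<j'$. By \eqref{change}, the cube $X[k,t_k+\eps L/32]$ has diameter $O(2^{t_k+\eps L/16})$ in $j$-coordinates. By \eqref{nest}, it determines $X[j,t_k+\eps L/8]$ up to entropy $o(1)$. In the same way $X[j,t_k+L'+\Lambda]$ determines $X[k,t_k+2L']$ up to entropy $o(1)$. Telescoping in $\tau$ on each atom of $\F_k$ therefore gives
\begin{equation}\label{tel}
\E\sum_{\tau\ge t_k+\eps L/8}I_{\F_k}\bigl(X[j,\tau];U_k\mid X[j,\tau+\Lambda]\bigr)\le\Lambda(\Delta_k+o(1)),
\end{equation}
where $I_{\F_k}$ is computed on the atom.

For each $\tau$, stop the filtration at the first $k\ge j$ with $\tau<t_k+\eps L/8$, or at $j'$ if that comes sooner. Consider the mutual information between $X[j,\tau]$ and the stopped $\sigma$-algebra, given $X[j,\tau+\Lambda]$ and $\F_j$. By the chain rule and \eqref{tel}, its sum over $\tau$ is $o(L)$. On the event $\tau\ge t_{j'}+\eps L/8$ the stopping time is $j'$. The inequalities of Pinsker and Cauchy--Schwarz finish the proof.
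\end{proof}

Next we find the sparse sets. Call a block \emph{short}, at a given outcome, if $t_{k_1+1}+L\le t_{k_0}+L'$.

\begin{lemma}\label{sparse}
There are constants $C_\eps,c_\eps>0$ such that the following holds, with $\eta=C_\eps2^{-c_\eps\Lambda}$, for every good block. For $k_0\le j<k_1$ there are sets $\cS_{j,\tau}$ and $\cS'_{j,\tau}$, determined by $\F_j$ and $\theta$, which are $\eta$-sparse at scale $\tau$ in $j$-coordinates. There is also a random set $\A$ of scales $\tau$, all satisfying $\eps L/8\le\tau-t_{k_1+1}\le L$, such that
\begin{gather}
\PP\bigl(\text{the block is short and }\#\A<\eps L/(8\Lambda)\bigr)\le\eta,\label{many}\\
\E\,\#\{(j,\tau):\tau\in\A,\ (X,Y)\notin\cS_{j,\tau}\times\cS'_{j,\tau}\}\le(\eta+o(1))L^2 .\label{back}
\end{gather}
\end{lemma}

\begin{proof}
We first work on an atom of $\F_{k_1}$, with the untranslated grid and the function $i_t$ of step $k_1$. Put $\eta_0=2^{-\eps\Lambda/4}$. Each cube $q$ of side $2^\tau$ belongs to a vertical column of $2^\Lambda$ such cubes inside its ancestor $\tilde q$ of side $2^{\tau+\Lambda}$. Let $\cS_{k_1,\tau}$ consist of those $q$ whose mass, for the law of $X$, exceeds $\eta_0^{-1}2^{-\Lambda}$ times the mass of their column. Define $\cS'_{k_1,\tau}$ in the same way from $Y$. Both sets are $2\eta_0$-sparse. Let $\chi_\tau$ be $0$ if $(X,Y)\in\cS_{k_1,\tau}\times\cS'_{k_1,\tau}$, and $1$ otherwise.

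For any collection $\mathcal G$ of pairs $(q,q')$ of positive probability,
\[
\E\bigl[2^{i_{\tau+\Lambda}-i_\tau}\mathbf 1_{\mathcal G}\bigr]=\sum_{(q,q')\in\mathcal G}\PP(\tilde q,\tilde q')\,\PP(q\mid\tilde q)\,\PP(q'\mid\tilde q')\le1 .
\]
By \eqref{chord}, the points $z(v)$ lie on a $1$-Lipschitz graph in $k_1$-coordinates. Hence, for fixed $q'$, each column contains only $O(1)$ possible cubes $q$. If $\mathcal G$ consists of the pairs with $q\not\subset\cS_{k_1,\tau}$, the sum is therefore $O(\eta_0^{-1}2^{-\Lambda})$, and symmetrically for $q'$. Since $t_+\le2^t$, the variables
\[
\xi_\tau=\bigl((1-\tfrac\eps4)\Lambda\chi_\tau-\tfrac\eps4\Lambda-(i_\tau-i_{\tau+\Lambda})\bigr)_+
\]
satisfy $\E\xi_\tau\lesssim\eta_0$. So $\sum_\tau\xi_\tau\le\eps L/8$ outside an event of probability $C_\eps\eta_0$.

Suppose that this bound holds and the block is short. Sum over $\tau=t_{k_1+1}+r\Lambda$, $0\le r<L/\Lambda$, and use \eqref{record}. We get
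\[
(1-\tfrac\eps4)\Lambda\sum\chi_\tau\le(1-\eps)L+\tfrac\eps4L+\tfrac\eps8L .
\]
Thus $\chi_\tau=0$ for at least $\eps L/(4\Lambda)$ of these scales. We define $\A$ to be the set of all $\tau$ with $\chi_\tau=0$ and $\eps L/8\le\tau-t_{k_1+1}\le L$. This proves \eqref{many}.

We now define the sets at earlier steps by backward recursion. Let $j'=\min(j+P,k_1)$ and suppose that $\cS_{j',\tau}$ is $\eta'$-sparse. Let $\hat\cS$ be the union of the cubes of side $2^\tau$ in the translated $j$-grid which meet $\cS_{j',\tau}$. The map \eqref{change} has bounded norm and commutes with vertical translations, so $\hat\cS$ is $C\eta'$-sparse. Let $\cS_{j,\tau}$ consist of the cubes $q$ with
\[
\PP\bigl(q\subset\hat\cS\mid\F_j,\ X\in\tilde q\bigr)\ge\sqrt{\eta'} .
\]
The sum of these probabilities over a column is $O(\eta'2^\Lambda)$, so $\cS_{j,\tau}$ is $C\sqrt{\eta'}$-sparse. If $X[j,\tau]$ and $\F_{j'}$ were independent given $X[j,\tau+\Lambda]$ and $\F_j$, the event $X\in\hat\cS\setminus\cS_{j,\tau}$ would have probability at most $\sqrt{\eta'}$. Lemma~\ref{reg} therefore gives
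\[
\E\,\#\{\tau\ge t_{j'}+\eps L/8:\ X\in\cS_{j',\tau}\setminus\cS_{j,\tau}\}\lesssim\sqrt{\eta'}\,L'+o(L).
\]
Each $j$ is reached from $k_1$ in at most $\lceil L/P\rceil\le C_\eps$ stages. Summing over the stages and over $j$, we obtain \eqref{back} and the stated sparseness.
\end{proof}

It remains to find the product structure. Let $Q_{j,\tau}$ be the box of the translated $j$-grid containing $X$, with horizontal sides $K2^\tau$ and vertical side $2^{\tau+m}$, where $2^m\ge K$. Let $\lambda_{j,\tau}$ be the conditional law of $X$ given $\F_j$ and $Q_{j,\tau}$, written in $j$-coordinates divided by $2^\tau$.

\begin{lemma}\label{prod}
For every block,
\[
\E\sum_{k_0\le j<k_1}\sum_\tau\D(\lambda_{j,\tau},v^{\Gamma_j})\lesssim(K2^{-m}+o(1))LL' .
\]
\end{lemma}

\begin{proof}
Divide the block into intervals of $\sqrt L$ steps. Fix one of them, with right endpoint $k$, and let $j$ range over it. Define $\lambda'_{j,\tau}$ like $\lambda_{j,\tau}$, but conditioning on $\F_k$. The box $Q_{j,\tau}$ lies between $X[j,\tau-m]$ and $X[j,\tau+m]$. For each $j$,
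\[
\sum_\tau I\bigl(X[j,\tau-m];\F_k\mid X[j,\tau+m],\F_j\bigr)\le2mH(\F_k\mid\F_j)\lesssim m\sqrt L\log(KT),
\]
which is $o(L)$. By Pinsker's inequality, the average over $\tau$ of $\E\|\lambda_{j,\tau}-\lambda'_{j,\tau}\|$ is $O(2^{-m})+o(1)$. If $c$ is the center of $\Gamma_k$, then $|v^{\Gamma_j}-c^{\Gamma_j}|\le2^{j-k}$. By \eqref{stab}, it suffices to fix an atom of $\F_k$ and a scale $\tau$, and to show that the average over $j$ of $\E\D(\lambda'_{j,\tau},c^{\Gamma_j})$ is $O(K2^{-m})+o(1)$.

Put $\pi=2^{-\tau}\nu(c)\cdot X$. In the rescaled $j$-coordinates this is $s-c^{\Gamma_j}\cdot x$, for every $j$. Let $\pi^-$ and $\pi^+$ be the intervals of lengths $2^{-m}$ and $2^m$ containing $\pi$, in a dyadic grid of $\R$ with a new uniform random translation, on which we also condition. Let $x_j^-$ and $x_j^+$ be the horizontal projections of $X[j,\tau-m]$ and $Q_{j,\tau}$. Set
\[
H_j^\pm=H(\pi^-\mid\pi^+,x_j^\pm)\in[0,2m].
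\]
Take $r=\lceil L^{1/4}\rceil$. By \eqref{change} and \eqref{nest}, $x_j^+$ determines $x_{j+r}^-$ up to entropy $o(1)$. So $H_j^+\le H^-_{j+r}+o(1)$ when $j+r<k$, and
\[
\sum_jI(\pi^-;x_j^-\mid\pi^+,x_j^+)=\sum_j(H_j^+-H_j^-)\le4mr+o(\sqrt L)=o(\sqrt L).
\]
Let $\lambda''_j$ be the rescaled law of $X$ given $(x_j^+,\pi^+)$. By Pinsker's inequality, the average over $j$ of $\E\D(\lambda_j'',c^{\Gamma_j})$ is $O(2^{-m})+o(1)$.

Finally, fix $j$, the horizontal part of $\theta$, and the value of $x_j^+$. The column over $x_j^+$ is divided into pieces of rescaled height $2^m$ in two ways: by horizontal hyperplanes for $\lambda'_{j,\tau}$, and by hyperplanes of slope $c^{\Gamma_j}$ for $\lambda''_j$. Both divisions are uniformly translated. We may couple them so that they agree on the central vertical line of the column. They then place $X$ in corresponding pieces except with probability $O(K2^{-m})$. Hence $\E\|\lambda'_{j,\tau}-\lambda_j''\|\lesssim K2^{-m}$, and \eqref{stab} completes the proof.
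\end{proof}

\begin{proof}[Proof of Prop.~\ref{gain}]
Fix a good block. Apply Lemma~\ref{two} to $\lambda_{j,\tau}$ and $\cS_{j,\tau}$, in $j$-coordinates divided by $2^\tau$. This gives $G$, $M$ and $\bar x$, determined by $\F_j,\theta,\tau$ and $Q_{j,\tau}$. Define $M'$ and $\bar y$ similarly from $Y$. Let $x,y$ be the horizontal parts of $X,Y$ in these coordinates, and let $\Sigma_X,\Sigma_Y$ be the covariances which enter $\gamma_j$. Call $(j,\tau)$ \emph{successful} if
\begin{gather}
\langle M(x-\bar x),x-\bar x\rangle\le4d,\qquad\langle M'(y-\bar y),y-\bar y\rangle\le4d,\label{s1}\\
\Sigma_X+\Sigma_Y\le C(M+M'+K^{-2}\mathrm{Id}).\label{s2}
\end{gather}

The failures of \eqref{s1} are controlled by Lemma~\ref{two} and \eqref{back}. As for \eqref{s2}, the required bound on $\Sigma_X$ holds provided that $X_{j,t_{j+1}}\subset Q_{j,\tau}$ and
\[
\PP\bigl(v^{\Gamma_j}\notin G\mid\F_j,t_{j+1},X_{j,t_{j+1}},\theta\bigr)\le K^{-2}.
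\]
Indeed, $G$ is then fixed by the conditioning, and $\Sigma_X$ is half the mean of $(w-w')(w-w')^t$ over two independent samples of $v^{\Gamma_j}$. For $\tau\ge t_{j+1}+\eps L/8$, the first condition fails with probability $o(1)$, by \eqref{nest}. The failures of the second are controlled by Lemma~\ref{prod} and Markov's inequality. Altogether, the expected number of unsuccessful pairs $(j,\tau)$ with $\tau\in\A$ is at most $\omega L^2$, where
\[
\omega=C_\eps\bigl(2^{-c_\eps\Lambda}+C_\Lambda\delta+\delta^{-1}2^{-m}\bigr)+o(1).
\]

We now assign one scale $\beta$ to each block. If the block is good and short and $\#\A\ge\eps L/(8\Lambda)$, let $\beta$ be an element of $\A$ with the fewest failures, and call step $j$ successful if $(j,\beta)$ is. Otherwise put $\beta=t_{k_1+1}$ and declare every step of the block unsuccessful. Set $\beta_j=\beta$ for the steps of blocks with $k_1<S$. At most $L$ steps $j<S$ remain. Declare them unsuccessful, and put $\beta_j=t_*$ for them and for $j=S$.

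Recall that $\gamma_j\le d\log K$. A block which is not short satisfies $\sum\gamma_j\le\eps(t_{k_1+1}-t_{k_0})$. The blocks which are not good, and the remaining steps, account for only $o(T)$ steps. Using \eqref{many} and the bound $\omega L^2$ for the other blocks, we obtain
\begin{equation}\label{forfeit}
\E\sum_{\substack{j<S\\ \text{unsuccessful}}}\gamma_j\le2\eps(T+C)+C_\eps\Lambda\omega T+o(T)\lesssim\eps T,
\end{equation}
once $\Lambda,\delta,m$ have been chosen suitably, in that order.

To bound the entropy, we describe $X$ to someone who knows $X^*,v,\F_*$ and $\theta$. First reveal all the $\beta_j$, which costs $O((T/L)\log T)=o(T)$ bits. Then, for $j=S-1,\dots,0$, pass
\[
\text{from }X_{j+1,\beta_{j+1}}\text{ to }X_{j+1,\beta_j},\quad\text{and from there to }X_{j,\beta_j}.
\]
Finally pass from $X_{0,\beta_0}$ to $X_{0,0}$, which determines $X$. The changes of scale cost
\[
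n\beta_0+n\sum_{j<S}(\beta_{j+1}-\beta_j)_+\le n(t_*+S)
\]
bits. This is because each block's scale exceeds $t_{k_1+1}\le t_*$ by at most $L$, and at most $S/L$ blocks are used.

Consider the passage from $X_{j+1,\beta_j}$ to $X_{j,\beta_j}$, in $j$-coordinates divided by $2^{\beta_j}$. Let $A$ be the matrix of the $j$th cut. The known cube confines $x$ to a translate of $CA^{-1}B$, and leaves $O(1)$ vertical choices over each horizontal unit cube. So $\ell_j+O(1)$ bits always suffice.

Use one bit to say whether the step is successful, and suppose that it is. The known cube has diameter $O(K)$, and $Y=z(v)-X+O(1)$. So $O(1)$ further bits identify $Q_{j,\beta_j}$ and the corresponding box for $Y$, and hence $M,M',\bar x,\bar y$. By \eqref{s1}, the difference $e$ of any two possible values of $x$ satisfies
\[
\langle(A^2+M+M')e,e\rangle\lesssim1 .
\]
Since $A^2+M+M'\lesssim\mathrm{Id}$, the number of possible cubes is $O(\det(A^2+M+M')^{-1/2})$. By \eqref{s2} and $A^2\ge K^{-2}\mathrm{Id}$, this is
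\[
\lesssim\det(A^2+\Sigma_X+\Sigma_Y)^{-1/2}\le2^{\ell_j-\gamma_j}.
\]
A successful step thus costs at most $\ell_j-\gamma_j+O(1)$ bits. The entropy is at most the expected length of the description, and \eqref{forfeit} completes the proof.
\end{proof}

\section{Convolution estimates}

Put $p_0=(n+1)/n$, and let $u$ be convex and $1$-Lipschitz on $\R^d$. For almost every slope $v$ there is at most one contact point $z(v)$. For $\zeta\in\Z^n$, let $\Gamma(\zeta)\subset B$ be the set of slopes which have exactly one contact point, lying in $\zeta+[0,2)^n$.

\begin{proposition}\label{disc}
If $f,g\ge0$ are supported in $\Z^n\cap[-N,N]^n$, then for every $\eps>0$,
\[
\sum_{X,Y}f(X)g(Y)\,|\Gamma(X+Y)|^{\frac1{n+1}}\le C_\eps N^\eps\|f\|_{\ell^{p_0}}\|g\|_{\ell^{p_0}} .
\]
\end{proposition}

\begin{proof}
Normalize both norms to $1$, and suppose that the sum $\mathcal B$ is positive. Choose $(X,Y)$ with probability proportional to the summand, and then $v$ uniformly in $\Gamma(X+Y)$. Gibbs' inequality gives $\E\log f(X)\le-H(X)/p_0$, and similarly for $g$. Hence
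\begin{align*}
(n+1)\log\mathcal B&\le(n+1)H(X,Y)-nH(X)-nH(Y)+h(v\mid X,Y)\\
&=h(v)+H(X,Y\mid v)-nI(X;Y).
\end{align*}
Since $H(Y\mid X,v)\le n$, Thm.~\ref{ent} gives the result.
\end{proof}

Because of the factor $N^\eps$, we cannot pass to measurable sets by simply refining the lattice. A weak Fourier estimate will dispose of the very small scales. Fix a unit cube $Q_0\subset\R^d$, and let
\[
d\mu=(\det D^2u(y))^{\frac1{n+1}}dy
\]
be affine surface measure on the graph of $u$ over $Q_0$.

\begin{lemma}\label{four}
For $0<r<1$ there is a Borel set $F_r\subset Q_0$ such that $\mu(Q_0\setminus F_r)\lesssim r^{1/(2n+2)}$, and such that the measure $\varsigma=\chi_{F_r}dy$ on the graph satisfies $|\hat\varsigma(\xi)|\lesssim r^{1/2}$ for $|\xi_n|\ge r^{-3}$.
\end{lemma}

\begin{proof}
Divide each segment of $Q_0$ parallel to the first axis into the $O(1/r)$ intervals on which the right derivative $\partial_1u$ lies in $[kr,(k+1)r)$, $k\in\Z$. Let $F_r$ be the union of those of length at most $r^{1/2}$. At most $r^{-1/2}$ intervals are discarded from each segment, so $\int_{Q_0\setminus F_r}u_{11}\le r^{1/2}$. Since $\det D^2u\le\prod u_{ii}$ and $\int_{Q_0}u_{ii}\le2$, H\"older's inequality gives the first assertion.

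On each segment, all but $O(1)$ of the retained intervals satisfy $|\xi_1+\xi_n\partial_1u|\ge r|\xi_n|$. This derivative is monotone, so van der Corput's lemma gives
\[
|\hat\varsigma(\xi)|\lesssim r^{1/2}+r^{-2}|\xi_n|^{-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{rwt}
If $E$ and $F$ are measurable subsets of unit cubes in $\R^n$, then for every $\eps>0$,
\[
\int\chi_E*\chi_F\,d\mu\le C_\eps(|E||F|)^{\frac n{n+1}-\eps}.
\]
\end{proposition}

\begin{proof}
Translating the graph, we may take $E,F\subset[0,1)^n$, both of positive measure. Let $\varrho$ be a power of two with $\varrho\le|E||F|/2<2\varrho$, and put $\rho_k=\varrho^{b^k}$, where $b=8(2n+1)$. Let $M_k(X)$ be the largest density of $E$ in a dyadic cube containing $X$ with side in $[\rho_k,1]$. On the unit cube we have $\varrho\le M_k\le M_{k+1}\le1$. The weak type bound for the dyadic maximal function gives $\int M_k\lesssim|E|\log(1/\varrho)$. Set
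\[
E^k=\{X\in E:M_{k+1}(X)\le\varrho^{-\eps}M_k(X)\},
\]
and define $F^k$ similarly. A point of $E$ is missing from fewer than $1/\eps$ of the sets $E^k$. So the products $E^k\times F^k$ with $0\le k\le\lceil2/\eps\rceil$ cover $E\times F$.

Fix such a $k$, and put $\rho=\rho_k$ and $r=\rho_{k+1}^{1/4}$, so that $r^{1/2}=\rho^{2n+1}$. By Lemma~\ref{four}, the part of $\mu$ over $Q_0\setminus F_r$ contributes $O(\varrho)$, which is acceptable.

For a dyadic cube $Q\subset[0,1)^n$ of side $\rho$, let $f(Q)\ge\rho$ be the value of $\varrho^{-\eps}M_k$ on $Q$. Then $E^k$ has density at most $f(Q)$ in every dyadic subcube of $Q$ of side $r^4$. Define $g(Q')$ in the same way from $F$, and put
\[
\phi=\chi_{E^k\cap Q}*\chi_{F^k\cap Q'} .
\]
Let $\tilde\varsigma$ be the average of the vertical translates of $\varsigma$ by amounts in $[0,r^4]$. By Lemma~\ref{four}, the Fourier transform of $\varsigma-\tilde\varsigma$ is $O(r^{1/2})$ everywhere. The measure $\tilde\varsigma$ has density at most $r^{-4}$ and is supported within $r^4$ of a Lipschitz graph. Hence
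\[
\int\phi\,d\varsigma\le\int\phi\,d\tilde\varsigma+Cr^{1/2}\lesssim f(Q)g(Q')\rho^{2n-1}.
\]
Since $\phi\le\rho^n$, it follows that $\int\phi^{p_0}d\varsigma\lesssim\rho^nf(Q)\cdot\rho^ng(Q')$.

For every Borel set $U$ one has $\int_U\det D^2u\le|\partial u(U)|$. Let $\Gamma$ be the set of slopes of the graph at its points in $Q+Q'$. H\"older's inequality then gives
\[
\int_{F_r}\phi\,d\mu\lesssim|\Gamma|^{\frac1{n+1}}(\rho^nf(Q))^{1/p_0}(\rho^ng(Q'))^{1/p_0}.
\]
Sum over $Q$ and $Q'$ by Prop.~\ref{disc}, applied to the graph dilated by $1/\rho$ and with $\eps b^{-k}$ in place of $\eps$. The result is at most
\[
C_\eps\varrho^{-\eps}\bigl(\varrho^{-2\eps}\log^2(1/\varrho)\,|E||F|\bigr)^{1/p_0}.
\]
As $\eps$ is arbitrary, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
An invertible affine map with determinant $\Delta$ multiplies affine surface measure by $|\Delta|^{(n-1)/(n+1)}$. The asserted inequality is therefore affine invariant, and by John's theorem we may assume that $\Omega$ lies between concentric balls of radii $1$ and $n$. Then $\partial\Omega$ is covered by $O(1)$ pieces, each of which becomes part of a graph of the above type after an affine map of bounded distortion.

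Prop.~\ref{rwt} gives restricted weak type $(p,p')$ on unit cubes for every $p_0<p\le2$. Since the measure has bounded support and $p\le p'$, we may sum over the cubes. Convolution with $\mu_\Omega$ is also bounded on every $L^r$, because its mass is $O(1)$. Marcinkiewicz interpolation now gives the interior of $\mathcal T$, with uniform constants.

For the converse, let $f$ be the characteristic function of a ball of small radius $\rho$. Then $f*\mu_\Omega$ has integral comparable to $\rho^n$ and is supported in a set of measure $O(\rho)$. An $L^p-L^q$ bound therefore forces $n-1+\frac1q\ge\frac np$. This inequality, its dual, and the condition $p\le q$ required by translation invariance define $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{surf}]
Write $\sigma=\sum_{k\ge0}\sigma_k$, where $\sigma_0$ is the restriction of $\sigma$ to $\{\kappa\ge1\}$ and, for $k\geq1$, $\sigma_k$ is its restriction to $\{2^{-k}\le\kappa<2^{1-k}\}$. Then $\sigma_k\le2^{k/(n+1)}\mu_\Omega$. By Thm.~\ref{main}, convolution with $\sigma_k$ maps $L^{p_1}$ to $L^{p_1'}$ with norm at most $C_{\Omega,p_1}2^{k/(n+1)}$, for every $p_0<p_1<2$. On $L^2$ its norm is at most $\|\sigma_k\|\le C_{\Omega,\alpha}2^{-k\alpha}$.

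Interpolate, with weight $\vartheta$ on the first estimate. The resulting series converges when
\[
\vartheta<\frac{(n+1)\alpha}{(n+1)\alpha+1}.
\]
Letting $p_1$ tend to $p_0$ gives \eqref{range}.
\end{proof}

\end{document}
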